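\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,paralist,url}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divv}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\title[Realisation of semigroups by Dirichlet-to-Neumann forms]{Exact realisation of operator semigroups by Dirichlet-to-Neumann forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$j$-elliptic forms, Dirichlet-to-Neumann operator, Extension problem, Calder\'on's problem, Mosco convergence, Gibbs semigroups}
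\subjclass[2020]{Primary: 47A07; Secondary: 47D06, 35J70, 35R30, 31C25}

\begin{document}

\begin{abstract}
The Dirichlet-to-Neumann operator is the standard example in Arendt and ter Elst's theory of $j$-elliptic forms. We show that in dimension $d\ge3$ this example is universal if the coefficients may grow towards the boundary. An operator on $L^2(\partial\Omega)$ is the Dirichlet-to-Neumann operator of a coercive sectorial second order equation, even one with real-analytic complex coefficients, if and only if it is m-sectorial, annihilates the constants and is coercive on $H^{1/2}$ modulo constants. Moreover, every symmetric jump form whose kernel is lower semicontinuous and obeys a fractional lower bound is exactly the Dirichlet-to-Neumann form of a smooth scalar conductivity. As applications we determine all trace norm limits of Dirichlet-to-Neumann semigroups with Hermitian coefficients $\alpha\ge I$, prescribe entire Steklov spectra, and characterise the boundary data in Calder\'on's problem for integrable conductivities that are bounded below and equal one near the boundary of a ball.
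\end{abstract}

\maketitle

\section{Introduction}

That a non-local energy on a boundary can be the trace of a local energy in the interior has been known since Jesse Douglas' work on the Plateau problem. With their \emph{$j$-elliptic forms}, Wolfgang Arendt and Tom ter Elst~\cite{AE} turned this observation into a general method for generating semigroups. Delio Mugnolo and Robin Nittka~\cite{MN} developed the corresponding convergence theory and applied it to Dirichlet-to-Neumann semigroups with varying Hermitian coefficients. In this article we ask which semigroups actually occur in this way, either exactly or as limits. In inverse problems this is known as the characterisation problem. In the theory of non-local equations it is the question of which operators admit an extension like the one found by Luis Caffarelli and Luis Silvestre~\cite{CS} for the fractional Laplacian.

The exact answers that we are aware of rely on separation of variables or on planarity. They cover fractional powers~\cite{ST,AEW}, complete Bernstein functions of the Laplacian~\cite{KwM}, layered discs~\cite{Ing} and planar networks~\cite{CdV94,CIM}. For general coefficients the known results go in the opposite direction and describe the jump kernel of a given Dirichlet-to-Neumann operator, see~\cite{KaM} and the references therein.

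More is known about approximation. Thin, highly conducting fibres produce non-local limits~\cite{Khr,Mos,BT}. Mohamed Camar-Eddine and Pierre Seppecher proved that in three dimensions every Dirichlet form vanishing on the constants is a Mosco limit of diffusion forms~\cite{CES02}, and they obtained a counterpart for elasticity~\cite{CES03}. We borrow from these works the idea of connecting elementary mechanisms by fibres. In Section~2 we prove the two approximation results that we need. The scalar one is a variant of theirs. The other one rests on a new mechanism, built from the Cauchy--Riemann operator, by which a single equation with Hermitian coefficients produces an arbitrary positive form of rank one.

In Section~3 we pass from approximation to equality. We approach the given form from below by modifying the coefficients in thinner and thinner layers near the boundary. The error of each step is so small that what is missing is again positive, so that it can be supplied by the later steps. For a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge3$, with connected boundary, the outcome is the following.
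\begin{quotation}
Every m-sectorial operator on $L^2(\partial\Omega)$ that annihilates the constants and is coercive on $H^{1/2}$ modulo constants is a Dirichlet-to-Neumann operator. If $\partial\Omega$ is smooth and the operator is given by a symmetric, lower semicontinuous jump kernel $J(x,y)\ge c|x-y|^{-d}$, then a smooth scalar conductivity suffices.
\end{quotation}
The precise statements are Theorems~\ref{thm:matrix} and~\ref{thm:scalar}. The latter also provides a Caffarelli--Silvestre extension, with one additional variable, for every such kernel of arbitrary positive order on $\R^n$, $n\ge2$. Our coefficients are in general unbounded near the boundary. This cannot be avoided, and the scalar result is false for $d=2$, see Remarks~\ref{rem:sharp}. We do not characterise the operators that belong to bounded coefficients.

Section~4 contains applications to trace norm convergence, to Steklov spectra and to Calder\'on's problem. In particular, we show that for a natural class of integrable scalar conductivities in a ball the obvious necessary conditions on the boundary data are sufficient.

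\section{Elliptic forms with unbounded coefficients}

Throughout, $d\ge3$. Unless stated otherwise, $\Omega\subset\R^d$ is a bounded Lipschitz domain with connected boundary $\Gamma$, and $j\colon H^1(\Omega)\to L^2(\Gamma)$ is the trace. Since $\Gamma$ has a collar, every compact subset of $\Omega$ lies in a compact set $Z\subset\Omega$ for which $\Omega\setminus Z$ is connected. We write $a(u)\coloneqq a(u,u)$ for sesquilinear forms, and
\[
 a_\alpha(u,v)\coloneqq\int\alpha\nabla u\cdot\overline{\nabla v}
\]
for a matrix-valued or scalar function $\alpha$.

\begin{defi}
A measurable function $\alpha\colon\Omega\to\C^{d\times d}$ is called \emph{admissible} if there exist $c>0$ and $\theta<\frac\pi2$ such that almost everywhere
\[
 \Real(\alpha\xi\cdot\bar\xi)\ge c|\xi|^2\quad\text{and}\quad|\arg(\alpha\xi\cdot\bar\xi)|\le\theta\qquad\text{for all }\xi\in\C^d\setminus\{0\}.
\]
We consider $a_\alpha$ on the Hilbert space $V_\alpha\coloneqq\{u\in H^1(\Omega):\Real a_\alpha(u)<\infty\}$, normed by $(\Real a_\alpha(u)+\|ju\|^2)^{1/2}$. If $j(V_\alpha)$ is dense in $L^2(\Gamma)$, then $a_\alpha$ is $j$-elliptic, and the associated operator $D_\alpha$ is called the \emph{Dirichlet-to-Neumann operator} of $\alpha$. Thus $D_\alpha\varphi=f$ means that there exists $u\in V_\alpha$ with $ju=\varphi$ and $a_\alpha(u,v)=(f\mid jv)$ for all $v\in V_\alpha$.
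\end{defi}

\begin{rem}\label{rem:trace}
If $a$ is a $j$-elliptic form on $V$, then each $\varphi\in j(V)$ has exactly one preimage $u$ with $a(u,w)=0$ for all $w\in\ker j$. The formula $\E[a](\varphi,jv)\coloneqq a(u,v)$ defines the closed sectorial form of the associated operator, see~\cite{AE} and~\cite[Rem.~2.2]{MN}. If $a$ is symmetric, then $\E[a](\varphi)=\min\{a(u):ju=\varphi\}$. We write $\E_\alpha\coloneqq\E[a_\alpha]$.

Let $X\coloneqq H^{1/2}(\Gamma)/\C$ with the Hilbert norm $\|\varphi\|_X^2\coloneqq\E_I(\varphi)$. If $\alpha$ is bounded, then $\E_\alpha$ is a bounded form on $X$. We denote the norm of such forms by $\|\cdot\|$. By the Lax--Milgram lemma, $\E[a]$ depends norm continuously on the bounded $j$-elliptic form $a$ on $H^1(\Omega)$.
\end{rem}

By a \emph{positive form} on a separable Hilbert space we mean a closed, non-negative form that need not be densely defined. We extend it by $\infty$. Recall that $b_n\to b$ \emph{in the sense of Mosco} if $u_n\rightharpoonup u$ implies $b(u)\le\liminf b_n(u_n)$, and every $u$ has a \emph{recovery sequence}, i.e., a sequence $u_n\to u$ with $b_n(u_n)\to b(u)$. It suffices to find recovery sequences for $u$ in a core of $b$. Mosco convergence is equivalent to strong convergence of the resolvents~\cite[Thm.~2.4.1]{Mos}, so it is given by a metric $\mathsf d$. Increasing sequences converge in this sense to their suprema, and norm convergence of bounded forms implies Mosco convergence.

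\begin{lemma}\label{lem:pair}
Let $b_n\to b$ in the sense of Mosco, let $u_n\rightharpoonup u$ with $\sup b_n(u_n)<\infty$, and let $(v_n)$ be a recovery sequence for some $v$ with $b(v)<\infty$. Then $b(u)<\infty$ and $b_n(u_n,v_n)\to b(u,v)$.
\end{lemma}

\begin{proof}
The first claim is clear. Since $v_n+tu_n\rightharpoonup v+tu$ for $t\in\C$, we have
\[
 2\Real\bigl(t\,b(u,v)\bigr)\le\liminf_{n\to\infty}2\Real\bigl(t\,b_n(u_n,v_n)\bigr)+|t|^2\sup_nb_n(u_n).
\]
Divide by $|t|$ and let $t\to0$ along the four half-axes.
\end{proof}

\begin{defi}
For an open set $U\subset\R^d$ let $\mathcal T(U)$ be the set of all $\tau\in C_c^\infty(U;\C^{d\times d})$ whose values are Hermitian and positive semidefinite. Let $\mathcal C(U)$ be the closure of $\{a_\tau:\tau\in\mathcal T(U)\}$ with respect to Mosco convergence in the Hilbert space $H^1(\R^d)$.
\end{defi}

Note that recovery sequences are required to converge in $H^1$, not merely in $L^2$. A form in $\mathcal C(U)$ does not change if we add to its argument a function that is constant on $U$. If $U\Subset\Omega$, we may therefore apply it to functions in $H^1_{\rm loc}(\Omega)$. We may also assume that a recovery sequence agrees with its limit outside a fixed compact subset of $\Omega$.

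Interior Mosco convergence is seen from the boundary as norm convergence. The use of Caccioppoli's inequality for this purpose follows~\cite{FKR}.

\begin{prop}\label{prop:norm}
Let $\alpha$ be bounded and admissible, $\Real\zeta>0$ and $U\Subset\Omega$. If $b_n\to b$ in $\mathcal C(U)$, then $\|\E[a_\alpha+\zeta b_n]-\E[a_\alpha+\zeta b]\|\to0$.
\end{prop}

\begin{proof}
Let $\chi\ge0$ be smooth, $\chi=0$ on $U$ and $\chi=1$ near $\Gamma$, and let $E\colon H^{1/2}(\Gamma)\to H^1(\Omega)$ be a bounded extension operator. Let $\varphi_n\rightharpoonup\varphi$ in $H^{1/2}(\Gamma)$. Let $u_n$ and $\tilde u_n$ be the preimages of $\varphi_n$ from Remark~\ref{rem:trace} for $a_\alpha+\zeta b_n$ and $a_\alpha+\zeta b$, respectively. Testing with $u_n-\chi^2E\varphi_n$ we see that $\|u_n\|_{H^1}$ and $b_n(u_n)$ are bounded. By Lemma~\ref{lem:pair} every weak limit point of $(u_n)$ is the preimage of $\varphi$ for $a_\alpha+\zeta b$. The same holds for $(\tilde u_n)$. Hence $w_n\coloneqq u_n-\tilde u_n\in H^1_0(\Omega)$ tends to $0$ in $L^2(\Omega)$. From $a_\alpha(w_n,\chi^2w_n)=0$ we obtain $\|\chi\nabla w_n\|_2\le C\|w_n\|_2\to0$. Therefore
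\[
 \bigl(\E[a_\alpha+\zeta b_n]-\E[a_\alpha+\zeta b]\bigr)(\varphi_n,\psi)=a_\alpha(w_n,\chi^2E\psi)\to0
\]
uniformly for $\psi$ in bounded sets. This applies to every subsequence, and the claim follows by weak compactness.
\end{proof}

We now construct elements of $\mathcal C(U)$. An \emph{electrode} is the closure of a bounded Lipschitz domain with connected boundary. A \emph{device} consists of some $\beta\in\mathcal T(\R^d)$ and pairwise disjoint electrodes $S_0,\dots,S_N$. Its \emph{response} is the quadratic form
\[
 Q(\xi)\coloneqq\inf\bigl\{a_\beta(v):v\in H^1(\R^d),\ v\text{ is constant on }S_0,\ v=\xi_i\text{ on }S_i\text{ for }i\ge1\bigr\}
\]
on $\C^N$. For real $\beta$ the response obeys a maximum principle. The next lemma shows that for Hermitian $\beta$ no such restriction remains.

\begin{lemma}\label{lem:device}
Let $m_1,\dots,m_N\in\C\setminus\{0\}$ with $\sum m_i=0$. Then $\xi\mapsto|\sum m_i\xi_i|^2$ is a limit of responses of devices.
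\end{lemma}

\begin{proof}
Fix distinct points $z_1,\dots,z_N\in\C$ and define
\[
 f(z)\coloneqq\sum_i\frac{m_i}{z-z_i},\qquad f_\xi(z)\coloneqq\sum_i\frac{m_i\xi_i}{z-z_i},\qquad p(z)\coloneqq\frac1{1+|z|^2}\sum_i\frac1{|z-z_i|}.
\]
Then $p\in L^1(\C)$. For small $\rho>0$ let $G_i\coloneqq\{|z-z_i|\le\rho\}$, $G_0\coloneqq\{1/\rho\le|z|\le2/\rho\}$ and $G\coloneqq\{|z|<1/\rho\}\setminus\bigcup_{i\ge1}G_i$. Choose $0\le w\in C_c^\infty(\C)$ with $w=|f|^2/p$ on $G$. Write $\R^d=\C\times\R^{d-2}$, let $B'$ be the closed unit ball of $\R^{d-2}$, and let $\vartheta\ge0$ be smooth, supported in $B'$ and of integral one. We define a device by $S_i\coloneqq G_i\times B'$ and
\[
 a_\beta(v)\coloneqq\int w(z)\,\vartheta(y)\,|\partial_{\bar z}v(z,y)|^2,
\]
and denote its response by $Q_\rho$.

If $v$ competes in the definition of $Q_\rho(\xi)$, then Stokes' theorem and $\sum m_i=0$ give $\int_Gf\,\partial_{\bar z}v(\cdot,y)=-\pi\sum m_i\xi_i$ for almost every $y\in B'$. By the Cauchy--Schwarz inequality,
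\begin{equation}\label{eq:lower}
 Q_\rho(\xi)\ge\pi^2\|p\|_1^{-1}\Bigl|\sum m_i\xi_i\Bigr|^2.
\end{equation}
For upper bounds we use functions that do not depend on $y\in B'$. A fixed function in $C_c^\infty(\C)$ that equals $\xi_i$ near $z_i$ shows that $Q_\rho(\xi)$ remains bounded as $\rho\to0$.

Now let $\sum m_i\xi_i=0$, so that $f_\xi(z)=O(|z|^{-2})$ at infinity. Let $\chi_i$ be a standard cut-off function that equals $1$ on $G_i$ and vanishes for $|z-z_i|\ge2\rho$. Let $\chi_\infty$ be one that equals $1$ for $|z|\ge1/\rho$ and vanishes for $|z|\le1/(2\rho)$. Let $\chi_*$ equal $1$ near the zeros of $f$ and be supported close to them. Since points in the plane have zero capacity, we can arrange that $\|\nabla\chi_*\|_2^2\le\rho$. The function
\[
 v\coloneqq\sum_i\chi_i\xi_i+\Bigl(1-\sum_i\chi_i-\chi_\infty-\chi_*\Bigr)\frac{f_\xi}f
\]
is a competitor, and
\[
 f\,\partial_{\bar z}v=\sum_i(\xi_if-f_\xi)\,\partial_{\bar z}\chi_i-f_\xi\,\partial_{\bar z}\chi_\infty-f_\xi\,\partial_{\bar z}\chi_*.
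\]
On the support of $\nabla\chi_i$ the function $\xi_if-f_\xi$ is bounded and $1/p\le C\rho$. On the support of $\nabla\chi_\infty$ we have $|f_\xi|^2/p\le C\rho$. The Dirichlet integrals of $\chi_i$ and $\chi_\infty$ are bounded, so $Q_\rho(\xi)\le C\rho$.

Thus a limit point of $(Q_\rho)$ vanishes on the hyperplane $\sum m_i\xi_i=0$. By~\eqref{eq:lower} it is a positive multiple of $|\sum m_i\xi_i|^2$, and it remains to multiply $\beta$ by a constant.
\end{proof}

The assumption $d\ge3$ enters through two facts. Finitely many arcs can be made embedded and pairwise disjoint by a small perturbation. Moreover, points and smooth arcs have zero capacity: they admit cut-off functions with arbitrarily small $H^1$-norm.

\begin{prop}\label{prop:rank}
Let $U$ be bounded, open and connected, and let $m\in C_c^\infty(U)$ with $\int m=0$. Then the form $u\mapsto|\int mu|^2$ belongs to $\mathcal C(U)$.
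\end{prop}

\begin{proof}
We use repeatedly that $\mathcal C(U)$ is closed.

(1) Let $\beta\in\mathcal T(U)$ and let $S_0,\dots,S_N,B_1,\dots,B_N\subset U$ be pairwise disjoint electrodes. Let $W$ be the space of all $u\in H^1(\R^d)$ that are constant on $S_0$ and on each of the sets $S_i\cup B_i$. We claim that the restriction of $a_\beta$ to $W$ lies in $\mathcal C(U)$.

Join the interiors of $S_i$ and $B_i$ by pairwise disjoint smooth arcs $\gamma_i\subset U$ that avoid the other electrodes. For small $r$ let $O_r$ be the union of the interiors of all electrodes and the open $r$-neighbourhoods of the arcs. Let $W_r\subset W$ consist of the functions that are locally constant on $O_r$. If $\psi\ge0$ is smooth with $\{\psi>0\}=O_r$, then $a_{\beta+n\psi I}$ increases to the restriction of $a_\beta$ to $W_r$. Since $a_\beta$ is continuous, it remains to see that $\bigcup_rW_r$ is dense in $W$. By truncation it suffices to approximate a bounded function $u\in W$. Let $0\le\chi_i\le1$ equal $1$ near $\gamma_i$, with supports shrinking to $\gamma_i$ and $\|\chi_i\|_{H^1}\to0$. Then $u+\sum_i\chi_i(u|_{B_i}-u)$ lies in some $W_r$ and tends to $u$.

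(2) Let $B_1,\dots,B_N\subset U$ be disjoint closed balls and let $Q$ be the response of a device. We claim that $\mathcal C(U)$ contains the form $b(u)\coloneqq Q(u|_{B_1},\dots,u|_{B_N})$, defined on the functions that are constant on each $B_i$.

We may assume that $0\in U\setminus\bigcup B_i$. The device with coefficient $t^{2-d}\beta(\cdot/t)$ and electrodes $tS_i$ has the same response $Q$. For small $t$, part (1) turns it into a form $b_t\in\mathcal C(U)$ with $b_t\ge b$. Let $u$ be a bounded function in the domain of $b$, and let $v$ be a compactly supported competitor for $Q(u|_{B_1},\dots,u|_{B_N})$. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near $\supp\beta\cup\bigcup S_i$. Then $u_t\coloneqq(1-\chi(\cdot/t))u+v(\cdot/t)$ tends to $u$ in $H^1$, and $b_t(u_t)=a_\beta(v)$. As $a_\beta(v)$ can be taken arbitrarily close to $b(u)$, we obtain $b_t\to b$.

(3) Tile $\R^d$ by cubes of side $h$. Let $q_1,\dots,q_N$ be those for which $m_i\coloneqq\int_{q_i}m\ne0$, and let $B_i$ be the ball of radius $\delta h$ around the centre $x_i$ of $q_i$. By (2) and Lemma~\ref{lem:device}, $\mathcal C(U)$ contains the form $|\sum m_iu|_{B_i}|^2$, defined on the functions that are constant on each $B_i$. For such functions Poincar\'e's inequality yields
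\[
 \Bigl|\sum m_iu|_{B_i}-\int mu\Bigr|\le C_\delta h\,\|m\|_2\|\nabla u\|_2 .
\]
Let $\delta\to0$ and $h\to0$ in such a way that $C_\delta h\to0$. For $u\in C_c^\infty(\R^d)$ consider $u+\sum\chi_i(u(x_i)-u)$, where $\chi_i$ is a standard cut-off function between $B_i$ and the ball of twice its radius. These functions have uniformly bounded gradients and differ from $u$ on a set of measure $O(\delta^d)$. So they form a recovery sequence, and our forms converge to $|\int mu|^2$.
\end{proof}

For scalar coefficients we need the following variant of results in~\cite{BT,CES02}. We include a proof, since we require convergence in $H^1$ and control of the total mass. We denote by $d_U$ the inner distance of $U$.

\begin{prop}\label{prop:fibre}
Let $U$ be bounded, open and connected, let $0\le\mu\in C_c(U\times U)$, and put $b(u)\coloneqq\iint\mu(z,z')|u(z)-u(z')|^2\,dz\,dz'$. Then there exist scalar functions $0\le\tau_n\in C_c^\infty(U)$ such that $a_{\tau_n}\to b$ in the sense of Mosco in $H^1(\R^d)$ and $\limsup\int\tau_n\le\iint\mu\,d_U^2$.
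\end{prop}

\begin{proof}
Tile $\R^d$ by cubes of small side $h$, and let $p=(q,q')$ run over the pairs of cubes with $c_p\coloneqq\iint_{q\times q'}\mu>0$. Choose pairwise disjoint embedded smooth arcs $\gamma_p\subset U$ from a point $z_p\in q$ to a point $z_p'\in q'$, of length $l_p\le d_U(z_p,z_p')+h$. Let $\eta_s$ be a standard radial mollifier supported in the ball of radius $s$. For some $r\in(0,h)$, to be chosen below, put $w\coloneqq\int_r^h\eta_s\,ds$ and
\[
 \tau\coloneqq\sum_pc_p\Bigl(l_p\int_{\gamma_p}\eta_r(\cdot-x)\,|dx|+w(\cdot-z_p)+w(\cdot-z_p')\Bigr).
\]
Then $\int\tau\le\sum c_p(l_p^2+2h)$, which gives the bound for the mass as $h\to0$.

Write $u_s\coloneqq u*\eta_s$. Both $|\nabla u_s|$ and $|\partial_su_s|$ are bounded by $|\nabla u|*\eta_s$, so
\begin{align*}
 |u_r(z_p)-u_r(z_p')|^2&\le l_p\int_{\gamma_p}|\nabla u|^2*\eta_r,\\
 |u_h(z)-u_r(z)|^2&\le h\int w(\cdot-z)|\nabla u|^2 .
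\end{align*}
Comparing $u$ with $u_h(z_p)$ on $q$ and with $u_h(z_p')$ on $q'$ by Poincar\'e's inequality, we obtain
\[
 b(u)^{1/2}\le(1+C\sqrt h)\,a_\tau(u)^{1/2}+Ch\|\nabla u\|_2 .
\]
This gives the first condition of Mosco convergence, for any choice of $r$.

Let $u\in C_c^\infty(\R^d)$. Extend the arc length parameter of $\gamma_p$ to a smooth function $s_p$ with $|\nabla s_p|=1$ on $\gamma_p$, and put
\[
 g_p\coloneqq u(z_p)+\frac{u(z_p')-u(z_p)}{l_p}\,s_p,\qquad v\coloneqq u+\sum_p\chi_p(g_p-u).
\]
Here $\chi_p\coloneqq\psi(\dist(\cdot,\gamma_p))$, where $0\le\psi\le1$ equals $1$ near $0$ and has so small a support that the $\chi_p$ have disjoint supports. Independently of $r$ we have $w(z)\le C|z|^{1-d}$. The weight
\[
 F\coloneqq1+\sum_pc_p\bigl(|\cdot-z_p|^{1-d}+|\cdot-z_p'|^{1-d}\bigr)
\]
is locally integrable. Since $g_p-u$ vanishes at $z_p$ and $z_p'$, near $\gamma_p$ we have $F|g_p-u|^2\le C_h\|\nabla u\|_\infty^2\dist(\cdot,\gamma_p)^{3-d}$. Moreover,
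\[
 \int\dist(\cdot,\gamma_p)^{3-d}|\nabla\chi_p|^2\le C_h\int_0^\infty\psi'(s)^2s\,ds,
\]
which is arbitrarily small for a logarithmic cut-off. So we can choose $\psi$, independently of $u$ and $r$, such that
\[
 \int F\bigl(|v-u|^2+|\nabla(v-u)|^2\bigr)\le h\|\nabla u\|_\infty^2 .
\]
Finally choose $r$ so small that the closed $r$-neighbourhood of $\gamma_p$ lies in $U$ and that $\chi_p=1$ and $|\nabla s_p|\le1+h$ there. Then
\[
 a_\tau(v)\le(1+h)^2\sum_pc_p|u(z_p)-u(z_p')|^2+Ch\|\nabla u\|_\infty^2 ,
\]
and the right hand side tends to $b(u)$ as $h\to0$.
\end{proof}

\section{Realisation results}

We start with matrix-valued coefficients. The following lemma is the inductive step.

\begin{lemma}\label{lem:finite}
Let $\alpha$ be bounded and admissible, $\Real\zeta>0$, $Z\subset\Omega$ compact and $\eps>0$. Let $k$ be a bounded positive form of finite rank on $X$. Then there exists $\tau\in\mathcal T(\Omega\setminus Z)$ such that $\|\E_{\alpha+\zeta\tau}-\E_\alpha-\zeta k\|<\eps$.
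\end{lemma}

\begin{proof}
Since $\alpha+\zeta\tau$ is again bounded and admissible, by induction we may assume that $k=|\ell|^2$ with $\ell\in X'$. We may also assume that $\Omega\setminus Z$ is connected. Consider the functionals $u\mapsto\int mu$ on $H^1(\Omega)$, where $m\in C_c^\infty(\Omega\setminus Z)$ and $\int m=0$. Their common kernel consists of the functions that are constant on $\Omega\setminus Z$, and $\ell\circ j$ vanishes on these. By the Hahn--Banach theorem, $\ell\circ j$ is a norm limit of such functionals. Clearly $\E[a_\alpha+\zeta|\ell\circ j|^2]=\E_\alpha+\zeta k$. So by Remark~\ref{rem:trace} there exists $m$ such that $b(u)\coloneqq|\int mu|^2$ satisfies $\|\E[a_\alpha+\zeta b]-\E_\alpha-\zeta k\|<\eps$. Now choose a connected open set $U\Subset\Omega\setminus Z$ containing $\supp m$, and apply Propositions~\ref{prop:rank} and~\ref{prop:norm}.
\end{proof}

\begin{theo}\label{thm:matrix}
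Let $\Omega\subset\R^d$, $d\ge3$, be a bounded Lipschitz domain with connected boundary $\Gamma$. For an operator $A$ on $L^2(\Gamma)$ the following are equivalent.
\begin{enumerate}[(a)]
\item $A=D_\alpha$ for some admissible $\alpha$.
\item $A$ is m-sectorial with vertex $0$, $A\mathbf 1=0$, $D(A)\subset H^{1/2}(\Gamma)$, and there exists $c>0$ such that $\Real(A\varphi\mid\varphi)\ge c\|\varphi\|_X^2$ for all $\varphi\in D(A)$.
\item $A=D_\alpha$ for some admissible $\alpha$ that is real-analytic in $\Omega$.
\end{enumerate}
If in addition $A$ is self-adjoint, then $\alpha$ in \textup{(c)} can be chosen Hermitian.
\end{theo}

\begin{proof}
If (a) holds and $\varphi\in D(A)$, then $(A\varphi\mid\varphi)=a_\alpha(u)$ for some $u$ with $ju=\varphi$. This yields (b). Since (c) trivially implies (a), it remains to deduce (c) from (b).

\emph{Decomposition.} Let $e$ be the closed form of $A$. By (b) it induces a closed sectorial form on $X$ with $\Real e\ge c\|\cdot\|_X^2$. Fix $\theta<\frac\pi2$ larger than the semi-angle of $e$, and let $\zeta_1\coloneqq\exp(i\theta)$ and $\zeta_2\coloneqq\exp(-i\theta)$. Every sesquilinear form can be written uniquely as $\sum_\nu\zeta_\nu s_\nu$ with symmetric \emph{components} $s_\nu$. These are non-negative if and only if the form takes values in the sector $|\arg z|\le\theta$. The components $r_\nu$ of $e$ are comparable to $\Real e$, so they are closed and coercive on $X$. If $A$ is self-adjoint, we use instead a single index, with $\zeta_1\coloneqq1$ and $r_1\coloneqq e$. All forms below are then symmetric.

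For $n\ge1$ put
\[
 r_\nu^n(\varphi)\coloneqq(1-2^{-n})\inf_{\psi\in X}\bigl(r_\nu(\psi)+n\|\varphi-\psi\|_X^2\bigr).
\]
These forms are bounded and coercive, they increase to $r_\nu$, and
\begin{equation}\label{eq:gap}
 r_\nu^{n+1}-r_\nu^n\ge\delta_n\|\cdot\|_X^2\qquad\text{for some }\delta_n>0.
\end{equation}

\emph{Construction.} We construct $\alpha_n=\sum_\nu\zeta_\nu\beta_\nu^n$, where $\beta_\nu^1\le\beta_\nu^2\le\cdots$ are bounded and Hermitian, such that the components $s_\nu^n$ of $\E_{\alpha_n}$ satisfy
\begin{equation}\label{eq:ind}
 0\le s_\nu^n\le r_\nu^n\qquad\text{and}\qquad\mathsf d(s_\nu^{n+1},r_\nu^n)<2^{-n}.
\end{equation}
We start with $\beta_\nu^1\coloneqq\eps_0I$, where $\eps_0>0$ is so small that $s_\nu^1\le r_\nu^1$. The inequality $s_\nu^n\ge0$ is automatic, because $\E_{\alpha_n}$ takes values in the same sector as $a_{\alpha_n}$.

Assume that $\alpha_n$ has been found. The bounded positive form $r_\nu^n-s_\nu^n$ is an increasing limit of positive forms of finite rank. So one of these, $k_\nu$, satisfies $s_\nu^n+k_\nu\le r_\nu^n$ and $\mathsf d(s_\nu^n+k_\nu,r_\nu^n)<2^{-n}$. We apply Lemma~\ref{lem:finite} once for each $\nu$. This gives $\tau_\nu\in\mathcal T(\Omega)$, supported where $\dist(\cdot,\Gamma)<1/n$, such that for the coefficient $\alpha_n+\sum\zeta_\nu\tau_\nu$ the components of the Dirichlet-to-Neumann form are as close to $s_\nu^n+k_\nu$ in norm as we wish.

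This remains true if we replace $\tau_\nu$ by its convolution $\tilde\tau_\nu$ with a Gaussian of sufficiently small variance, since $\tilde\tau_\nu\to\tau_\nu$ uniformly. The function $\tilde\tau_\nu$ is positive semidefinite on $\R^d$ and extends to an entire function. If $x\in\Omega$, $\dist(x,\Gamma)\ge2/n$ and $|y|\le\frac14\dist(x,\Gamma)$, then $|x-x'|\ge\max\{2|y|,1/n\}$ for all $x'\in\supp\tau_\nu$. For small variance we therefore have
\begin{equation}\label{eq:analytic}
 |\tilde\tau_\nu(x+iy)|\le2^{-n}\qquad\text{for all such }x\text{ and }y.
\end{equation}
Put $\beta_\nu^{n+1}\coloneqq\beta_\nu^n+\tilde\tau_\nu$. If the approximation is close enough, then $s_\nu^{n+1}\le r_\nu^{n+1}$ by~\eqref{eq:gap}, and the second condition in~\eqref{eq:ind} holds.

\emph{Passage to the limit.} By~\eqref{eq:analytic}, $\beta_\nu\coloneqq\lim_n\beta_\nu^n$ exists locally uniformly on a complex neighbourhood of $\Omega$. Hence $\alpha\coloneqq\sum\zeta_\nu\beta_\nu$ is real-analytic and admissible. We have Mosco convergence $a_{\beta_\nu^n}\to a_{\beta_\nu}$ in $H^1(\Omega)$ by monotonicity, and $s_\nu^n\to r_\nu$ in $X$ by~\eqref{eq:ind}. In both cases the approximating forms lie below their limit, so constant sequences are recovery sequences.

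We conclude by an argument familiar from series of sectorial forms~\cite{BE}. Let $f\in L^2(\Gamma)$ and let $u_n\in H^1(\Omega)$ solve
\[
 a_{\alpha_n}(u_n,v)+(ju_n\mid jv)=(f\mid jv)\qquad\text{for all }v\in H^1(\Omega).
\]
Here $a_{\alpha_n}(u_n,v)=\E_{\alpha_n}(ju_n,jv)$. Taking $v=u_n$ we see that $\|u_n\|_{H^1}$, $a_{\beta_\nu^n}(u_n)$ and $s_\nu^n(ju_n)$ are bounded. Let $u$ be a weak limit point of $(u_n)$. Lemma~\ref{lem:pair}, applied in $H^1(\Omega)$, shows that $u\in V_\alpha$ and
\[
 a_\alpha(u,v)+(ju\mid jv)=(f\mid jv)\qquad\text{for all }v\in V_\alpha.
\]
Applied in $X$, it shows that $ju\in D(e)$ and $e(ju,\psi)+(ju\mid\psi)=(f\mid\psi)$ for all $\psi\in D(e)$, i.e., $ju=(1+A)^{-1}f$. Thus $j(V_\alpha)$ contains the dense set $D(A)$, and $(1+D_\alpha)^{-1}=(1+A)^{-1}$.
\end{proof}

\begin{rem}
If $\Gamma$ is smooth, the theorem applies to $-\Delta_\Gamma$ and to $\Delta_\Gamma^2$. So a Dirichlet-to-Neumann operator can be local, and of arbitrarily high order.
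\end{rem}

We turn to scalar conductivities. Their Dirichlet-to-Neumann semigroups are Markovian, so the remainder in our construction has to be positive in a different sense: its jump kernel must be positive pointwise. We treat two situations at once, each with a background conductivity $\sigma_0$ depending on a constant $\eps_0>0$.
\begin{enumerate}[(I)]
\item $\Omega$ is a bounded domain with smooth connected boundary, $s\coloneqq\frac12$, $\sigma_0\coloneqq\eps_0$ and $V\coloneqq H^1(\Omega)$.
\item $\Omega=\R^{d-1}\times(0,\infty)$, $s\in(0,1)$, $\sigma_0(z)\coloneqq\eps_0z_d^{1-2s}$, and $V$ is the completion of $C_c^\infty(\overline\Omega)$ with respect to $a_{\sigma_0}$. The trace $j$ maps $V$ onto $\dot H^s(\R^{d-1})$.
\end{enumerate}
In both cases we denote by $\Gamma$ the boundary of $\Omega$ in $\R^d\cup\{\infty\}$, by $\varrho$ the chordal metric, and by $V^0=\ker j$ the closure of $C_c^\infty(\Omega)$ in $V$.

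Let $P$ be the Poisson kernel of $\divv\sigma_0\nabla$, which does not depend on $\eps_0$. It is comparable to $\dist(z,\partial\Omega)^{2s}|z-x|^{1-d-2s}$, and in case (II) it is a constant multiple of this function. Fix $z_0\in\Omega$ and put $d\omega\coloneqq P(z_0,x)\,dx$ and $K_x\coloneqq P(\cdot,x)/P(z_0,x)$. We use the following standard facts, see~\cite[\S5.8]{CF} and~\cite{CS,FJK}.
\begin{itemize}
\item $K_x(z)$ extends continuously to $\Omega\times\Gamma$, and it tends to $0$ as $z\to\Gamma$, uniformly for $\varrho(z,x)\ge\delta>0$. Each $K_x$ is $\sigma_0$-harmonic, and $\int K_x\,d\omega(x)=1$.
\item The Green function $g$ with pole $z_0$ is positive and tends to $0$ at $\Gamma$.
\item The minimiser of $a_{\sigma_0}$ with trace $\varphi\in j(V)$ is $h_\varphi=\int K_x\varphi(x)\,d\omega(x)$. Its energy is $\frac12\iint J_0(x,y)|\varphi(x)-\varphi(y)|^2\,dx\,dy$, where $J_0$ is continuous off the diagonal and comparable to $\eps_0|x-y|^{1-d-2s}$.
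\end{itemize}

Let $b$ be the sum of a form $a_\tau$ with scalar $0\le\tau\in C_c^\infty(\Omega)$ and a form as in Proposition~\ref{prop:fibre} with $U\Subset\Omega$. For $h\in C^1(\Omega)$ define the quadratic form
\begin{equation}\label{eq:q}
 q_b(h)\coloneqq\min_{w\in V^0}\bigl(b(h+w)+a_{\sigma_0}(w)\bigr)\le b(h),
\end{equation}
and write $h^b\coloneqq h+w$, where $w$ is the minimiser. By interior regularity $x\mapsto K_x$ is continuous with values in $C^1(\Omega)$. Hence $\kappa_b(x,y)\coloneqq-q_b(K_x,K_y)$ is a continuous, real, symmetric function on $\Gamma\times\Gamma$. We write $\kappa_\tau$ if $b=a_\tau$. Since $\E[a_{\sigma_0}+b](\varphi)=a_{\sigma_0}(h_\varphi)+q_b(h_\varphi)$ and $q_b(\mathbf 1)=0$, we obtain
\begin{equation}\label{eq:kernel}
 \E_{\sigma_0+\tau}(\varphi)=\frac12\iint\bigl(J_0(x,y)+\kappa_\tau(x,y)P(z_0,x)P(z_0,y)\bigr)|\varphi(x)-\varphi(y)|^2\,dx\,dy
\end{equation}
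for all $\varphi\in j(V)$. The kernel in~\eqref{eq:kernel} is non-negative. Indeed, $\E_{\sigma_0+\tau}(|\varphi|)\le\E_{\sigma_0+\tau}(\varphi)$, so $\E_{\sigma_0+\tau}(\varphi,\psi)\le0$ for non-negative functions with disjoint supports.

The counterpart of Lemma~\ref{lem:finite} is a one-sided uniform estimate. We abbreviate $[F]\coloneqq\iint|F|\varrho^2\,d\omega\,d\omega$.

\begin{lemma}\label{lem:step}
Let $0\le\tau\in C_c^\infty(\Omega)$, let $B\ge0$ be continuous and symmetric on $\Gamma\times\Gamma$, let $Z\subset\Omega$ be compact and $\eps>0$. Then there exists $0\le\tau'\in C_c^\infty(\Omega\setminus Z)$ such that
\[
 \kappa_{\tau+\tau'}\le\kappa_\tau+B+\eps\qquad\text{and}\qquad[\kappa_{\tau+\tau'}-\kappa_\tau-B]\le\eps.
\]
In case \textup{(I)} we can also achieve $\int\tau'\le M[B]+\eps$, where $M$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
We first add a non-local form close to the boundary, and then replace it by fibres.

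Let $\Psi$ be smooth and concave on $[0,\infty)$, with $\Psi(r)=r$ for $r\le1$ and $\Psi$ constant on $[2,\infty)$. For small $t>0$ put $g_t\coloneqq t\Psi(g/t)\in V^0$ and $\nu_t\coloneqq-\divv(\sigma_0\nabla g_t)$. This is a smooth non-negative density supported in the compact set $\{t\le g\le2t\}$. Since $g-g_t$ has compact support, $\int h\,d\nu_t=h(z_0)$ for every $\sigma_0$-harmonic function $h$. Thus $\nu_t$ and $K_x\nu_t$ are probability measures. As $t\to0$, the measure $K_x\nu_t$ concentrates at $x$, uniformly in $x\in\Gamma$. Integrating in $x$ we see that $\nu_t\to\omega$ weakly.

For small $t$ the function $g_t$ is constant near $\supp\tau$. Hence the Dirichlet Green operator $\mathcal G$ of $-\divv(\sigma_0+\tau)\nabla$, which is symmetric and preserves positivity, satisfies
\begin{equation}\label{eq:green}
 \mathcal G\nu_t=g_t\le2t.
\end{equation}
Extend $B$ to a continuous, symmetric, non-negative function on $(\Omega\cup\Gamma)^2$ and put
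\[
 b_t(u)\coloneqq\frac12\iint B(z,z')|u(z)-u(z')|^2\,d\nu_t(z)\,d\nu_t(z').
\]
Let $k_x\coloneqq K_x^{a_\tau}$ and $\tilde k_x\coloneqq K_x^{a_\tau+b_t}$. Both differ from $K_x$ by a continuous function in $V^0$ that is $\sigma_0$-harmonic outside a compact set. By the weak maximum principle these differences are bounded by multiples of $g$. In particular,
\begin{equation}\label{eq:k}
 |k_x-K_x|\le Ct\qquad\text{on }\supp\nu_t .
\end{equation}
Here and below $C$ is independent of $x$ and $t$.

We claim that $\tilde k_x\ge0$. For $\delta>0$ the function $v\coloneqq(\tilde k_x+\delta)^-$ has compact support in $\Omega$. So $(a_{\sigma_0+\tau}+b_t)(\tilde k_x,v)=0$. Since $b_t(\tilde k_x,v)\le0$ and $a_{\sigma_0+\tau}(\tilde k_x,v)=-a_{\sigma_0+\tau}(v)$, we get $v=0$. In the same way $k_x\ge0$.

Next, $\tilde k_x-k_x=\mathcal G(f\nu_t)$ with $f(z)\coloneqq\int B(z,z')(\tilde k_x(z')-\tilde k_x(z))\,d\nu_t(z')$. Put $m_x\coloneqq\int\tilde k_x\,d\nu_t$. Then $f\le\|B\|_\infty m_x$ and $\int|f|\,d\nu_t\le2\|B\|_\infty m_x$, so~\eqref{eq:green} gives
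\[
 \tilde k_x-k_x\le2t\|B\|_\infty m_x\qquad\text{and}\qquad\int|\tilde k_x-k_x|\,d\nu_t\le4t\|B\|_\infty m_x .
\]
The second inequality and~\eqref{eq:k} show that $m_x\le2$ for small $t$. Therefore
\begin{equation}\label{eq:tildek}
 0\le\tilde k_x\le K_x+Ct\quad\text{on }\supp\nu_t,\qquad\int|\tilde k_x-K_x|\,d\nu_t\le Ct .
\end{equation}

The Euler--Lagrange equations of~\eqref{eq:q} yield $(q_{a_\tau+b_t}-q_{a_\tau})(K_x,K_y)=b_t(\tilde k_x,k_y)$, that is,
\[
 (\kappa_{a_\tau+b_t}-\kappa_\tau)(x,y)=\iint B(z,z')\,\tilde k_x(z)k_y(z')\,d\nu_t\,d\nu_t-e_t(x,y),
\]
where
\[
 e_t(x,y)\coloneqq\iint B(z,z')\,\tilde k_x(z)k_y(z)\,d\nu_t\,d\nu_t\ge0 .
\]
By~\eqref{eq:k} and~\eqref{eq:tildek} the first term tends to $B(x,y)$ uniformly on $\Gamma\times\Gamma$. The term $e_t$ can be large near the diagonal, but it has the favourable sign, and
\[
 [e_t]\le\|B\|_\infty\sup_{z\in\supp\nu_t}\iint K_x(z)K_y(z)\varrho(x,y)^2\,d\omega(x)\,d\omega(y)+Ct .
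\]
This tends to $0$, because the probability measure $K_x(z)\,d\omega(x)$ concentrates near $z$ as $z\to\Gamma$. So for small $t$ both asserted estimates hold, with $\eps/2$, for $\kappa_{a_\tau+b_t}$ in place of $\kappa_{\tau+\tau'}$.

For small $t$ there is a connected open set $U\Subset\Omega\setminus Z$ containing $\supp\nu_t$. In case (I) we take a shell between two parallel surfaces of $\Gamma$. Then $d_U^2\le M\varrho^2$ with $M$ depending only on $\Omega$, and $\iint Bd_U^2\,d\nu_t\,d\nu_t<M[B]+\eps$ for small $t$. Fix such a $t$ and let $(\tau_n)$ be the sequence that Proposition~\ref{prop:fibre} provides for $b_t$. Mosco convergence implies convergence of the minima in~\eqref{eq:q}, so $q_{a_{\tau+\tau_n}}(h)\to q_{a_\tau+b_t}(h)$ for every $h\in C^1(\Omega)$. Since $(\tau_n)$ is bounded in $L^1$, these forms are equicontinuous on $C^1(\Omega)$. As $\{K_x:x\in\Gamma\}$ is compact, $\kappa_{\tau+\tau_n}\to\kappa_{a_\tau+b_t}$ uniformly. We take $\tau'\coloneqq\tau_n$ with $n$ large.
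\end{proof}

\begin{theo}\label{thm:scalar}
Let $d\ge3$, and let $\Omega$ and $s$ be as in \textup{(I)} or \textup{(II)}. Let $J\colon\partial\Omega\times\partial\Omega\to(0,\infty]$ be symmetric and lower semicontinuous with
\[
 J(x,y)\ge c\,|x-y|^{1-d-2s}\qquad\text{for some }c>0.
\]
Then there exist $\eps_0>0$ and a scalar function $\sigma\in C^\infty(\Omega)$ with $\sigma\ge\sigma_0$ such that
\begin{equation}\label{eq:douglas}
 \min_{u\in V,\ ju=\varphi}\int_\Omega\sigma|\nabla u|^2=\frac12\iint J(x,y)|\varphi(x)-\varphi(y)|^2\,dx\,dy
\end{equation}
for all $\varphi\in L^2(\partial\Omega)$, where both sides may be infinite.

In case \textup{(I)} we can choose $\sigma$ to agree on a given compact subset of $\Omega$ with a given positive smooth function. If $\iint J(x,y)|x-y|^2\,dx\,dy<\infty$, we can at the same time achieve $\sigma\in L^1(\Omega)$.
\end{theo}

\begin{proof}
For small $\eps_0$ we have $J_0\le J/2$. Then
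\[
 R(x,y)\coloneqq\frac{J(x,y)-J_0(x,y)}{P(z_0,x)P(z_0,y)}\qquad(x\ne y)
\]
is lower semicontinuous and bounded below by a positive constant independent of $\eps_0$. We extend it to a lower semicontinuous function on $\Gamma\times\Gamma$ by taking lower limits.

In case (II) let $\tau_0\coloneqq0$. In case (I) let $\tilde\sigma$ be the given function, let $\chi\in C_c^\infty(\Omega)$ be a cut-off function for the given compact set, and put $\tau_0\coloneqq\chi(\tilde\sigma-\eps_0)$. This is non-negative for small $\eps_0$. Taking $w=-\tilde\chi K_x$ in~\eqref{eq:q}, where $\tilde\chi\in C_c^\infty(\Omega)$ equals $1$ near $\supp\chi$, we see that $|\kappa_{\tau_0}|\le C\eps_0$. So we can fix $\eps_0$ such that $\kappa_{\tau_0}<R$. Choose continuous symmetric functions $\kappa_{\tau_0}=R_0<R_1<R_2<\cdots$ converging pointwise to $R$. Choose also compact sets $Z_n$ whose interiors increase to $\Omega$ and which in case (I) contain the given compact set.

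Assume that $\kappa_{\tau_n}\le R_n$. Apply Lemma~\ref{lem:step} with $Z_n$, with $B_n\coloneqq R_n-\kappa_{\tau_n}$, and with $\eps\le2^{-n}$ smaller than $\min(R_{n+1}-R_n)$. We obtain $\tau_{n+1}\ge\tau_n$, equal to $\tau_n$ on $Z_n$, such that
\[
 \kappa_{\tau_{n+1}}\le R_{n+1}\qquad\text{and}\qquad[\kappa_{\tau_{n+1}}-R_n]\le2^{-n}.
\]
The functions $\sigma_0+\tau_n$ increase to a smooth function $\sigma$. Their kernels in~\eqref{eq:kernel} lie between $0$ and $J$ and converge to $J$ almost everywhere. By Fatou's lemma, $\E_{\sigma_0+\tau_n}(\varphi)$ converges to the right hand side of~\eqref{eq:douglas} for every $\varphi\in j(V)$. This limit is clearly not larger than the left hand side. If it is finite, the minimisers are bounded in $V$. A weak limit point $u$ has trace $\varphi$, and $a_\sigma(u)$ does not exceed the limit, by weak lower semicontinuity and monotone convergence. If $\varphi\in L^2(\partial\Omega)\setminus j(V)$, both sides of~\eqref{eq:douglas} are infinite.

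Finally, $[B_n]\le[R_n-R_{n-1}]+2^{1-n}$ for $n\ge1$. So in case (I) the mass bound of Lemma~\ref{lem:step} gives $\int\sigma\le C+M[R-R_0]$, which proves the last assertion.
\end{proof}

Testing~\eqref{eq:douglas} with the coordinate functions shows that the condition for $\sigma\in L^1(\Omega)$ is also necessary.

\begin{rems}\label{rem:sharp}
\begin{enumerate}[(1)]
\item Neither theorem holds with bounded coefficients, not even for small smoothing perturbations of $D_I$. Let $\alpha$ be bounded and admissible, and restrict $\E_\alpha$ to pairs of functions supported in disjoint compact sets $\Gamma_1$ and $\Gamma_2$. The singular values of this form are $O(\exp(-ck^{1/(d+1)}))$, by an argument from~\cite{BH}. Namely, choose $m+1$ nested, equally spaced neighbourhoods of $\Gamma_2$ that avoid $\Gamma_1$, and restrict solutions with zero boundary values from each one to the next. By Caccioppoli's inequality, each restriction is an operator between $L^2$-spaces whose $k$th singular value is at most $Cmk^{-1/d}$. Now multiply the $m$ operators and take $k\approx(2Cm)^d$. The singular values of a smooth kernel, on the other hand, can decay as slowly as $\exp(-\log^2k)$.
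\item Theorem~\ref{thm:scalar} is false for the disc. Let $\varphi_1,\varphi_2,\psi_2,\psi_1\ge0$ be supported in disjoint arcs, in this cyclic order. For conductivities that are smooth up to the boundary it follows from~\cite{IM} that
\[
 \E_\sigma(\varphi_1,\psi_1)\,\E_\sigma(\varphi_2,\psi_2)\ge\E_\sigma(\varphi_1,\psi_2)\,\E_\sigma(\varphi_2,\psi_1).
\]
This inequality is preserved under increasing limits of $\sigma$. It fails if we make $J$ large enough on $\supp\varphi_1\times\supp\psi_2$.
\end{enumerate}
\end{rems}

\section{Applications}

\subsection{Trace norm limits of Dirichlet-to-Neumann semigroups}
Let self-adjoint operators converge in the sense of Mosco, and assume that they all dominate an operator whose semigroup is of trace class. Then their semigroups converge in trace norm~\cite[Thms.~3.1 and~3.5]{MN}. For Hermitian coefficients $\alpha_n\ge I$ the operator $D_I$ is such a lower bound. We show that nothing else restricts the limit.

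\begin{theo}
Let $\Omega$ be as in Theorem~\ref{thm:matrix}. For a self-adjoint operator $A$ on $L^2(\Gamma)$ the following are equivalent.
\begin{enumerate}[(a)]
\item $A\mathbf 1=0$ and $A\ge D_I$ in the sense of forms.
\item There exist Hermitian $\alpha_n\in C^\infty(\overline\Omega;\C^{d\times d})$ with $\alpha_n\ge I$ such that $e^{-tD_{\alpha_n}}\to e^{-tA}$ in trace norm for every $t>0$.
\end{enumerate}
In \textup{(b)} one can require that $\alpha_n(z)=I$ whenever $\dist(z,\Gamma)\ge1/n$.
\end{theo}

\begin{proof}
The conditions in (a) are preserved under strong resolvent limits, so (b) implies (a). Assume (a) and let $e$ be the form of $A$. Then $e-\E_I$ is a positive form on $X$. It is an increasing limit of bounded positive forms, and hence a Mosco limit of bounded positive forms $k_n$ of finite rank. Lemma~\ref{lem:finite} yields $\alpha_n=I+\tau_n$, with the required supports, such that $\|\E_{\alpha_n}-\E_I-k_n\|\le1/n$. Thus $\E_{\alpha_n}\to e$ in the sense of Mosco in $X$. By uniform coercivity the same holds in $L^2(\Gamma)$, and the quoted result applies.
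\end{proof}

In particular, pointwise convergence of the coefficients does not identify the limit. A uniform upper bound thus has to be included in the hypotheses of~\cite[Thm.~4.11]{MN}.

\subsection{Prescribing the Steklov spectrum}
Finitely many eigenvalues can be prescribed for the Laplacian~\cite{CdV87} and for the Steklov problem~\cite{Jam}. In our class of coefficients one can prescribe all of them.

\begin{theo}
Let $\Omega$ be as in Theorem~\ref{thm:matrix}. A sequence $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ is the sequence of eigenvalues of $D_\alpha$ for some real-analytic, Hermitian, admissible $\alpha$ if and only if $\inf_{k\ge1}\lambda_kk^{-1/(d-1)}>0$.
\end{theo}

\begin{proof}
Since the form domain of $D_I$ is $H^{1/2}(\Gamma)$, its $k$th eigenvalue is comparable to $k^{1/(d-1)}$. Necessity follows from the minimax principle. For sufficiency, apply Theorem~\ref{thm:matrix} to the self-adjoint operator that has the eigenfunctions of $D_I$ and the eigenvalues $\lambda_k$.
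\end{proof}

\subsection{The boundary data in Calder\'on's problem}
A positive scalar conductivity that is smooth up to the boundary is determined by its Dirichlet-to-Neumann operator~\cite{SU}. Two different bounded measurable scalar conductivities with the same data have recently been announced for $d=3$~\cite{OAI}. Arbitrary objects can be hidden exactly by degenerate anisotropic conductivities~\cite{GLU}, and approximately by scalar ones~\cite{GKLU}. Applying Theorem~\ref{thm:scalar} to the kernel of $\E_I$, we find that they can be hidden exactly by scalar ones.

\begin{cor}
Let $\Omega$ be as in \textup{(I)}, let $Z\subset\Omega$ be compact and let $\tilde\sigma\in C^\infty(\Omega)$ be positive. Then there exists a scalar function $\sigma\in C^\infty(\Omega)\cap L^1(\Omega)$ with $\inf\sigma>0$ such that $\sigma=\tilde\sigma$ on $Z$ and $D_\sigma=D_I$.
\end{cor}

We finally determine all possible data. Let $\Omega$ be the unit ball. Then $L\coloneqq D_I$ acts on spherical harmonics of degree $l$ as multiplication by $l$, and its jump kernel is $J_I(x,y)=2|\Gamma|^{-1}|x-y|^{-d}$.

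\begin{theo}
Let $\Omega$ be the unit ball of $\R^d$, $d\ge3$. For an operator $A$ on $L^2(\Gamma)$ the following are equivalent.
\begin{enumerate}[(a)]
\item $A=D_\sigma$ for a real scalar function $\sigma\in L^1(\Omega)$ that is bounded below by a positive constant and equals $1$ near $\Gamma$.
\item $A=L-T$, where $T$ is an integral operator whose kernel $k$ is real, symmetric and real-analytic on $\Gamma\times\Gamma$, and
\[
 T\mathbf 1=0\qquad\text{and}\qquad J_I(x,y)+k(x,y)>0\quad\text{for }x\ne y.
\]
\end{enumerate}
\end{theo}

\begin{proof}
A function on $\Gamma\times\Gamma$ is real-analytic if and only if its coefficients with respect to spherical harmonics decay exponentially~\cite{See}. So $T$ has an analytic kernel if and only if $T=\rho^LS\rho^L$ for some $\rho\in(0,1)$ and some bounded operator $S$.

Assume (a), and let $\sigma=1$ on the shell $r<|z|<1$. Then $\E_\sigma$ lies between the two Dirichlet-to-Neumann forms of the shell with Neumann and with Dirichlet condition on $|z|=r$. Both are diagonal with respect to spherical harmonics, with eigenvalues $l+O((l+1)r^{2l})$. So $|\E_I(\varphi)-\E_\sigma(\varphi)|\le C\|\rho^L\varphi\|^2$ for $r<\rho<1$. Hence $T\coloneqq L-D_\sigma$ has an analytic kernel $k$. Clearly $k$ is real and symmetric, and $T\mathbf 1=0$.

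The minimiser $u$ with smooth boundary values $\varphi\ge0$ is non-negative. In the shell it therefore dominates the harmonic function that equals $\varphi$ on $\Gamma$ and $0$ on $|z|=r$. Comparing inner normal derivatives outside $\supp\varphi$, we see that $J_I+k$ dominates the inner normal derivative of the Poisson kernel of the shell. This is positive off the diagonal by Hopf's lemma.

Conversely, assume (b) and write $T=\rho^LS\rho^L$. We transport the data to a slightly smaller sphere. Put $N\coloneqq2L+d-2$ and, for $r\in(\rho,1)$,
\[
 M_r\coloneqq\rho^{2L}(r^{-N}-1)N^{-1}.
\]
Then $\|M_r\|\to0$ as $r\to1$. For $r$ close to $1$ we can thus define
\[
 T_r\coloneqq r^{2-d}(\rho/r)^L\,S(1+M_rS)^{-1}\,(\rho/r)^L .
\]
This operator is real and self-adjoint, $T_r\mathbf 1=0$, and its continuous kernel $k_r$ converges uniformly to $k$ as $r\to1$. We fix $r$ such that $J_I+k_r\ge c|x-y|^{-d}$ for some $c>0$. Theorem~\ref{thm:scalar} yields an integrable function $\sigma'$ with positive infimum and $D_{\sigma'}=L-T_r$. Define $\sigma(z)\coloneqq\sigma'(z/r)$ for $|z|<r$ and $\sigma(z)\coloneqq1$ otherwise.

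For $\varphi\in H^{1/2}(\Gamma)$ and $r\le t\le1$ put
\[
 u_t\coloneqq t^L\varphi+(t^{L-N}-t^L)N^{-1}T\varphi .
\]
Then $u(tx)\coloneqq u_t(x)$ is a harmonic $H^1$-function in the shell, $u_1=\varphi$, and $t\partial_tu_t=Lu_t-t^{L-N}T\varphi$. At $t=1$ this equals $(L-T)\varphi$. Since $(\rho/r)^Lu_r=(1+M_rS)\rho^L\varphi$, we have $T_ru_r=r^{L-N}T\varphi$. So at $t=r$ it equals $(L-T_r)u_r$. Extend $u$ to $|z|<r$ as the minimiser for $\sigma$. For $v\in V_\sigma$ the inner ball contributes $r^{d-2}\langle(L-T_r)u_r,v(r\,\cdot)\rangle$ to $a_\sigma(u,v)$, and this cancels the inner boundary term in Green's formula for the shell. Thus $a_\sigma(u,v)=\langle(L-T)\varphi,jv\rangle$, i.e., $D_\sigma=A$.
\end{proof}

\begin{rem}
The conductivity constructed here is smooth except at one sphere. We do not know whether every operator as in (b) also belongs to a bounded conductivity.
\end{rem}

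\end{document}
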